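\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\Large\bf The exact R\'enyi multi-entropy of random tensors and tensor networks via reflections of the replica torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The R\'enyi multi-entropies extend the R\'enyi entanglement entropies to pure states of $q\geq3$ parties. Their evaluation in a random tensor network at large bond dimension is a minimization over Wick pairings of $n^{q-1}$ replicas, whose solution has been missing for general $n>2$, even for a single tensor. We solve it for Haar random tripartite states, for every $n$ and all ratios of the sizes of the parties. We then solve it, for all large enough $n$, in every tripartite network with unique minimal cuts, and for any number of parties under a connectivity condition. The main step is a rigidity theorem: a nearly optimal pairing agrees with a point reflection of the replica torus outside a bounded set. For every network with unique minimal cuts, the multi-entropy tends to half the sum of the entropies of the parties as $n\to\infty$, and we find the $1/n$ correction.
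\end{abstract}

\maketitle

\section*{Introduction}

The entanglement of a pure state shared by $q$ parties is described by polynomials in its components which are invariant under local unitary transformations. For two parties, they are the traces which define the R\'enyi entropies. A symmetric generalization to more parties, the \emph{R\'enyi multi-entropy}, was introduced in \cite{GKS,PWW}. It contracts $n^{q-1}$ copies of the state along a discrete torus.

In a random tensor network, the R\'enyi entropies are given by minimal cuts \cite{RTN}, and it is natural to ask what computes the multi-entropy. Penington, Walter and Witteveen proved that for $q=3$ and $n=2$ it is the minimal tripartition of the network, and they expected the same answer for every $n$ \cite{PWW}. The case of a single tensor defines the black hole multi-entropy curve of Iizuka, Lin and Nishida, who evaluated it for small $(q,n)$ and in the limits of very unequal dimensions \cite{ILN}.

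The closest works are those of Akella and Iizuka \cite{AI}, on an obstruction to replica symmetry breaking, and of Hu, Lin and Nechita \cite{HLN}. As we recall it, the latter proves the multiway cut formula at $n=2$ for all $q$ and gives counterexamples for $n>2$.\footnote{We have not been able to consult the full text of \cite{HLN}. We claim no novelty for the failure of the multiway cut formula as such, nor for the upper bounds which come from a single point reflection.} A counterexample requires one good pairing. To find the actual value, one must bound all $(n^{q-1})!$ of them. One must also control the fluctuations, since tensor invariants need not factorize at large dimension \cite{GJS}.

Here we prove such bounds, and they are sharp.
\begin{itemize}
\item Section \ref{sec:model} reduces the typical value of the multi-entropy to a minimization over permutations of one or two replica tori.
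\item Section \ref{sec:surfaces} attaches a surface to a pairing and two colors, and bounds the number of cycles of a \emph{third} color in terms of that surface.
\item Section \ref{sec:haar} contains the formula for Haar random tripartite states, for every $n$ (Theorem \ref{thm:haar}). For odd $n\geq5$ it has a phase in which neither a cut nor a point reflection is optimal.
\item Section \ref{sec:networks} treats networks with any number of parties (Theorem \ref{thm:network}), and Section \ref{sec:applications} gives applications.
\end{itemize}

The use of one surface for each pair of colors is familiar in random tensor theory, see for instance \cite{BC}. Multicommodity flows were applied to random tensor networks in \cite{DQW}. To our knowledge, the inequalities involving a third color, the rigidity theorem and the resulting exact values are new.

\emph{Notation.} For a permutation $\pi$ of a set with $M$ elements, $|\pi|$ is $M$ minus its number of cycles. The Cayley distance is $d(g,h)=|gh^{-1}|$. A term which is bounded in probability as $\chi\to\infty$ is written $O_P(1)$.

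\section{Multi-entropy as a problem on permutations}\label{sec:model}

\subsection{The states and the invariant}

A \emph{network} is a finite connected graph with terminals $t_1,\dots,t_q$, $q\geq3$, and positive integer edge weights $w_e$. The edge $e$ carries a normalized maximally entangled state of dimension $\chi^{w_e}$. Each non-terminal vertex is contracted with an independent tensor of standard complex Gaussian entries. This gives a vector $\Psi\in\mathcal H_1\otimes\dots\otimes\mathcal H_q$, where $\mathcal H_i$ collects the half-edges at $t_i$. We call $i$ a \emph{color}. A single vertex joined to each $t_i$ with weight $a_i$ gives, after normalization, a Haar random state with dimensions $\chi^{a_i}$.

Fix $n\geq2$ and set
\begin{equation}
N=n^{q-1},\qquad L=N-N/n .
\end{equation}
Let $u_1,\dots,u_{q-1}$ be the standard basis of the torus $\Z_n^{q-1}$, let $u_q=0$, and let $g_i$ be the translation by $u_i$.

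\begin{definition}
{\rm (R\'enyi multi-entropy).} Let $g_i$ permute the $N$ copies of $\mathcal H_i$. Then
\begin{equation}
Z=\langle\Psi^{\otimes N}|\,g_1\otimes\dots\otimes g_q\,|\Psi^{\otimes N}\rangle,\qquad
S_n^{(q)}=-\frac1L\log\frac{|Z|}{\|\Psi\|^{2N}} .
\end{equation}
\end{definition}

The relabeling $p\mapsto-p$ inverts all the $g_i$, so $Z$ is real.

\subsection{The Wick expansion}

For $t\in\{1,2\}$, let $X$ be the disjoint union of $t$ tori, on which the $g_i$ act by translation. We write
\begin{equation}
M=|X|=tN,\qquad \Lambda=M/n,\qquad\text{so that}\qquad d(g_i,g_j)=M-\Lambda=tL\quad(i\neq j).
\end{equation}
A \emph{configuration} assigns a permutation $g_v$ of $X$ to each vertex $v$, with $g_{t_i}=g_i$. Wick's theorem gives \cite{RTN,PWW}
\begin{equation}\label{wick}
\E Z^t=\sum_{\text{configurations}}\chi^{-H},\qquad H=\sum_{e=\{u,v\}}w_e\,d(g_u,g_v).
\end{equation}
Let $F_t$ be the minimum of $H$. Using the same configuration on both tori shows that $F_2\leq2F_1$.

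\begin{proposition}\label{prop:typical}
As $\chi\to\infty$, $S_n^{(q)}=s_n\log\chi+O_P(1)$, where $s_n=F_2/(2L)$.
\end{proposition}

{\bf Proof.} We have $\E\|\Psi\|^2=1$. In the Wick expansion of $\E\|\Psi\|^4$, only the constant configuration has zero energy. Hence $\|\Psi\|^2\to1$ in probability.

By \eqref{wick}, $\|Z\|_2$ is of order $\chi^{-F_2/2}$. Moreover, $Z$ is a real polynomial in Gaussian variables whose degree $k$ does not depend on $\chi$. The Carbery--Wright inequality \cite{CW} states that $\mathbb P(|Z|\leq\varepsilon\|Z\|_2)\leq Ck\varepsilon^{1/k}$ for an absolute constant $C$. Together with Markov's inequality, it gives $\log|Z|=\log\|Z\|_2+O_P(1)$. \qed

\medskip
To compute $s_n$, it therefore suffices to exhibit a configuration with $t=1$ and to prove a matching lower bound with $t=2$.

\subsection{Reflections}

For a permutation $g$ of $X$, put
\begin{equation}
\gamma_i=gg_i^{-1}:\ p\mapsto g(p-u_i).
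\end{equation}
Let $c_i$ be the number of cycles of $\gamma_i$ and $\varphi_i$ its number of fixed points. Thus $d(g,g_i)=M-c_i$.

\begin{definition}
{\rm (Reflections).} A reflection is an involution of $X$ which sends each torus onto a torus by a map $p\mapsto s-p$.
\end{definition}

For a reflection, every $\gamma_i$ is an involution, so $d(g,g_i)=(M-\varphi_i)/2$. On a torus which is mapped to itself, the fixed points of $\gamma_i$ are the solutions of $2p=s+u_i$.
\begin{itemize}
\item If $n$ is odd, there is one for each color.
\item If $n$ is even, at most one color has fixed points, because the $u_i$ are distinct modulo 2. That color has $2^{q-1}$ of them, and it can be prescribed by choosing $s=-u_i$.
\end{itemize}
Given weights $a_i\geq0$, it follows that the maximum of $\frac12\sum_ia_i\varphi_i$ over reflections is $t\,\theta(a)$, where
\begin{equation}\label{theta}
\theta(a)=\begin{cases}\frac12\sum_ia_i,& n\text{ odd},\\[2pt] 2^{q-2}\max_ia_i,& n\text{ even}.\end{cases}
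\end{equation}

\section{The surfaces of a Wick pairing}\label{sec:surfaces}

\subsection{Two colors}

Fix a permutation $g$ and two colors $i\neq j$. Let $\alpha=\gamma_j$ and let $\tau$ be the translation by $u_i-u_j$, so that $\gamma_i=\alpha\tau^{-1}$. We call the orbits of $\tau$ \emph{rows}. There are $\Lambda$ rows, of $n$ points each. The orbits of the group $\langle\alpha,\tau\rangle$ are unions of rows, which we call \emph{blocks}. Let $r_{ij}$ be $\Lambda$ minus the number of blocks.

The pair $(\tau,\alpha)$ defines a closed oriented surface \cite{LZ}. Each row is a disc with its points on the boundary in the order given by $\tau$. Each cycle of $\alpha$ is a polygon with corners at its points, and the remaining faces are the cycles of $\gamma_i$. The connected components of the surface are the blocks. If $h_{ij}$ is its total genus, Euler's formula reads $\Lambda+c_i+c_j-M=2(\Lambda-r_{ij})-2h_{ij}$. Hence
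\begin{align}
e_{ij}&:=\tfrac12\bigl(d(g,g_i)+d(g,g_j)-tL\bigr)=r_{ij}+h_{ij},\label{e}\\
x_{ij}&:=M-c_i-c_j=2e_{ij}-\Lambda .\label{x}
\end{align}

\subsection{A third color}

Let $k$ be a third color and let $\nu$ be the translation by $u_k-u_j$, so that $\gamma_k=\alpha\nu^{-1}$. Let $\kappa$ be the number of orbits of $\langle\alpha,\tau,\nu\rangle$. Since $\tau$ and $\nu$ generate a copy of $\Z_n^2$, we have $\kappa\leq M/n^2$.

Define a directed multigraph $Q$ whose vertices are the blocks. It has one edge for each row $\ell$, going from the block of $\ell$ to the block of $\nu^{-1}\ell$. Let $\lambda$ be its number of loops.

\begin{lemma}\label{lem:packing}
We have $\varphi_k\leq n\lambda$ and
\begin{equation}\label{packing}
c_k\leq n(r_{ij}+\kappa)-\tfrac12(n\lambda-\varphi_k).
\end{equation}
In particular, $c_k\leq n(e_{ij}+\kappa)$.
\end{lemma}

{\bf Proof.} Since $\alpha$ preserves the blocks, the step $p\mapsto\gamma_k(p)$ follows the edge of $Q$ associated to the row of $p$. The cycles of $\gamma_k$ thus project to closed directed walks, which together use each edge exactly $n$ times. Fixed points project to loops, so $\varphi_k\leq n\lambda$.

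The graph $Q$ has $\Lambda$ edges, $\Lambda-r_{ij}$ vertices and $\kappa$ components. A spanning forest therefore omits $r_{ij}+\kappa$ edges, including all the loops. A closed directed walk which is not made only of loops uses an omitted edge that is not a loop. There are at most $n(r_{ij}+\kappa-\lambda)$ such cycles. The other cycles have total length at most $n\lambda$, so there are at most $(n\lambda+\varphi_k)/2$ of them. \qed

\begin{lemma}\label{lem:fixed}
We have $\varphi_k\leq2\lambda+6h_{ij}$.
\end{lemma}

{\bf Proof.} Suppose that the row $\ell$ contains $f\geq1$ fixed points of $\gamma_k$. It then defines a loop of $Q$. Each of these points $p$ gives a polygon side from $\nu^{-1}p$ to $p$. These $f$ disjoint arcs join the discs $\nu^{-1}\ell$ and $\ell$, and they have the same cyclic order around both. The resulting ribbon graph has two vertices, $f$ edges and $\gcd(2,f)$ faces, so its genus is at least $(f-2)/2$.

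The pairs $\{\ell,\nu^{-1}\ell\}$ form cycles of length $n$ on the set of rows. They can therefore be divided into three classes, each made of disjoint pairs. Within a class the ribbon graphs are disjoint, so their genera add up to at most $h_{ij}$. Summing over the classes gives $(\varphi_k-2\lambda)/2\leq3h_{ij}$. \qed

\begin{lemma}\label{lem:quadratic}
If $q=3$ and $t=1$, then $c_k\leq n+2e_{ij}(e_{jk}+1)$.
\end{lemma}

{\bf Proof.} Number the rows by $y\in\{0,\dots,n-1\}$ so that $\nu$ adds 1 modulo $n$. Call $p$ an \emph{ascent} if $y(\alpha p)>y(p)$. On a cycle of $\gamma_k=\alpha\nu^{-1}$ which avoids the row $0$, each application of $\nu^{-1}$ lowers $y$, so the cycle uses an ascent. Thus $c_k$ is at most $n$ plus the number of ascents.

Call the orbits of $\nu$ \emph{columns}, and let $S$ be the union of the columns which are invariant under $\alpha$. By the definition of $r_{jk}$, at most $2r_{jk}$ columns lie outside $S$. No ascent lies in the highest row of a block, so each column contains at most $r_{ij}$ ascents. There are therefore at most $2e_{ij}e_{jk}$ ascents outside $S$.

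Write $\alpha=\alpha'\alpha_S$, with $\alpha_S$ supported in $S$ and $\alpha'$ supported outside $S$. Every cycle contains a point which is not an ascent, so $S$ contains at most $|\alpha_S|$ ascents. Since $\alpha_S$ preserves every column, the cycles of $\alpha_S\tau^{-1}$ have length at least $n$, and so $|\alpha_S\tau^{-1}|\geq|\tau|$. The triangle inequality now gives
\begin{equation*}
2e_{ij}=|\alpha|+|\alpha\tau^{-1}|-|\tau|\geq\bigl(|\alpha'|+|\alpha_S|\bigr)+\bigl(|\alpha_S\tau^{-1}|-|\alpha'|\bigr)-|\tau|\geq|\alpha_S|.
\end{equation*}
Adding the two counts proves the lemma. \qed

\section{Haar random tripartite states}\label{sec:haar}

\begin{theorem}\label{thm:haar}
Consider a Haar random state with dimensions $\chi^{a_1},\chi^{a_2},\chi^{a_3}$, where $a_1\geq a_2\geq a_3>0$, and put $a=a_1+a_2+a_3$. For every $n\geq2$, we have $F_2=2F_1$ and $s_n=F_1/(n(n-1))$. For even $n$,
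\begin{equation}
F_1=\min\Bigl\{n(n-1)(a_2+a_3),\ \ \tfrac{n^2}{2}\,a-2a_1\Bigr\},
\end{equation}
and for $n=2m+1$,
\begin{equation}\label{odd}
F_1=\min\Bigl\{n(n-1)(a_2+a_3),\ \ \tfrac{n^2-1}{2}\,a,\ \ (mn-1)a_1+(mn+n-2)a_2+(mn+n)a_3\Bigr\}.
\end{equation}
\end{theorem}

{\bf Proof.} Here $H=\sum_ia_id(g,g_i)$.

\emph{Upper bounds.} In both formulas, the first entry is the energy of $g=g_1$ and the second is the energy of the best reflection.

For the third entry of \eqref{odd}, use coordinates in which $u_1=0$, $u_2=(1,0)$ and $u_3=(0,1)$. This is allowed, since a common translation of the $u_i$ and a change of basis only relabel the permutations $g$. Represent $y$ in $\{-m,\dots,m\}$ and set
\begin{equation}
g(x,y)=(-x,-y)\ \text{ if }|y|\leq m-1,\qquad g(x,m)=(-x,m),\qquad g(x,-m)=(x,-m).
\end{equation}
Off the line $y=-m$, both $\gamma_1$ and $\gamma_2$ are involutions with two fixed points. On that line, $\gamma_1$ is the identity and $\gamma_2$ is a single cycle. The permutation $\gamma_3$ has $(m-1)n$ cycles of length two on the lines $2-m\leq y\leq m-1$, and $n$ cycles of length three on the other three lines. Hence $(c_1,c_2,c_3)=(mn+n+1,\,mn+2,\,mn)$, as required.

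\emph{Reformulation of the lower bound.} If $a_1\geq a_2+a_3$, the triangle inequality gives $H\geq tL(a_2+a_3)$ and we are done. Otherwise, for $\{i,j,k\}=\{1,2,3\}$, set $I_k=a_i+a_j-a_k$ and $z_k=e_{ij}/t$. Then $0<I_1\leq I_2\leq I_3$, and \eqref{e} gives
\begin{equation}\label{V}
\frac{c_k}{t}=n+\frac L2+z_k-z_i-z_j,\qquad \frac Ht=\frac{La}{2}+V,\qquad V:=\sum_kI_kz_k.
\end{equation}
The entries in the theorem correspond to the following values of $V$:
\begin{equation*}
V_0=\tfrac L2I_1,\qquad
V_1=\begin{cases}\frac n2I_1+(\frac n2-1)(I_2+I_3),& n\text{ even},\\ m(I_1+I_2+I_3),& n\text{ odd},\end{cases}\qquad
V_2=2mI_1+mI_2+(m-1)I_3 .
\end{equation*}
The constraints on $z$ used below hold for all orderings of the colors. Sorting $z$ in decreasing order can only decrease $V$, so we may assume that $z_1\geq z_2\geq z_3\geq0$.

\emph{One torus.} The $z_k$ are integers. If $z_3\geq\lfloor n/2\rfloor$, then $V\geq V_1$, so assume $z_3\leq\lfloor n/2\rfloor-1$. Lemma \ref{lem:packing} with $\kappa=1$ gives $z_1+z_2+(n-1)z_3\geq L/2$, whence
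\begin{equation}\label{Vbound}
V\geq V_0+(I_2-I_1)z_2+\bigl(I_3-(n-1)I_1\bigr)z_3 .
\end{equation}
In each of the following cases we bound $V$ from below by an affine function of $z_3$, and evaluate that function at the ends of an interval which contains $z_3$.
\begin{itemize}
\item Let $n$ be even. Using $z_2\geq z_3$ in \eqref{Vbound} gives $V\geq V_0+(I_2+I_3-nI_1)z_3$. This bound equals $V_0$ at $0$ and $V_1$ at $n/2-1$.
\item Let $n$ be odd and $z_2\geq m$. Then $V\geq V_0+(I_2-I_1)m+(I_3-2mI_1)z_3$. This bound is at least $V_0$ at $0$ and equals $V_2$ at $m-1$.
\item Let $n$ be odd and $z_2\leq m-1$. Lemma \ref{lem:quadratic} gives $L/2+z_3-z_1-z_2\leq2mz_3$. Eliminating $z_1$ and using $z_2\geq z_3$, we get $V\geq V_0+(I_2+I_3-2mI_1)z_3$. This bound equals $V_0$ at $0$ and $V_1$ at $m$.
\end{itemize}
This proves the formulas for $F_1$.

\emph{Two tori.} If $g$ preserves both tori, then $H\geq2F_1$. Otherwise $\kappa=1$, and Lemma \ref{lem:packing} gives $z_1+z_2+(n-1)z_3\geq L/2+n/2$. Thus
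\begin{equation*}
V\geq V_0+\tfrac n2I_1+(I_2+I_3-nI_1)z_3 .
\end{equation*}
At $z_3=0$ this bound exceeds $V_0$. At $z_3=(n-1)/2$ it equals $\frac n2I_1+\frac{n-1}2(I_2+I_3)\geq V_1$. Since $2z_3$ is an integer, the only remaining case is $z_3\geq n/2$, where $V\geq V_1$ directly. Therefore $F_2\geq2F_1$. \qed

\section{Tensor networks and the rigidity of reflections}\label{sec:networks}

A cut for the color $i$ is a set of vertices which contains $t_i$ and no other terminal. Its weight is the total weight of the edges leaving it. We assume from now on that each color has a \emph{unique} cut $U_i$ of minimal weight $A_i$.

The $U_i$ are disjoint, because the weights of $U_i\setminus U_j$ and $U_j\setminus U_i$ add up to at most $A_i+A_j$. Each $U_i$ is connected by minimality.

\begin{definition}
{\rm (Central components).} A central component $C$ is a connected component of the complement of $\bigcup_iU_i$. We denote by $a_i(C)$ the total weight of the edges between $C$ and $U_i$, and we set $a(C)=\sum_ia_i(C)$ and $J(C)=\{i:a_i(C)>0\}$. We write $\theta(C)$ for the quantity \eqref{theta} with the weights $a_i(C)$.
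\end{definition}

Adding $C$ to $U_i$ increases the weight of the cut, so $a_i(C)<a(C)/2$ for every $i$. In particular, $|J(C)|\geq3$.

\begin{theorem}\label{thm:network}
For every network with unique minimal cuts, as $n\to\infty$,
\begin{equation}\label{asymptotic}
s_n=\frac12\sum_iA_i+\frac1{2n}\sum_Ca(C)+O(n^{-2}).
\end{equation}
Suppose moreover that every central component is adjacent to all the $U_i$, which is automatic for $q=3$. Then there is an $n_0$, depending only on the weighted graph, such that for all $n\geq n_0$ we have $F_2=2F_1$ and
\begin{equation}\label{exact}
s_n=\frac12\sum_iA_i+\sum_C\left(\frac{a(C)}{2(n-1)}-\frac{\theta(C)}{n^{q-2}(n-1)}\right).
\end{equation}
\end{theorem}

The proof uses two lemmas and a rigidity theorem. In this section, all implied constants are independent of $n$.

\subsection{Reduction to one central component}

\begin{lemma}\label{lem:flow}
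There are $\varepsilon>0$ and symmetric weights $f_{ij}(C)\geq\varepsilon$, defined for distinct $i,j\in J(C)$ and independent of $n$, such that $\sum_jf_{ij}(C)=a_i(C)$ and every configuration satisfies
\begin{equation}\label{flow}
H\geq\frac{tL}2\sum_iA_i+\sum_C\Bigl(\frac\Lambda2\,a(C)+E_C\Bigr),\qquad
E_C=\sum_{i<j}f_{ij}(C)\min_{v\in C}x_{ij}(g_v)+\varepsilon\Delta_C .
\end{equation}
Here $\Delta_C$ is the sum of $d(g_u,g_v)$ over the edges inside $C$.
\end{lemma}

{\bf Proof.} We use the theorem of Lov\'asz and Cherkassky \cite{Lov,Che}. In an undirected graph with nonnegative capacities, it provides a fractional packing of paths between distinct terminals such that, for all $i$ simultaneously, the paths ending at $t_i$ have total weight equal to the minimal cut for $i$.

For each $C$ and each pair $i,j\in J(C)$, choose a path from $t_i$ to $t_j$ which runs through $U_i$, $C$ and $U_j$ in turn, and give it the weight $\varepsilon$. Subtract these paths from the capacities $w_e$, and subtract a further $\varepsilon$ on each edge inside a central component. For small $\varepsilon$ the capacities stay positive and, by uniqueness, the $U_i$ stay minimal. Apply the theorem, then add the chosen paths back.

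The paths ending at $t_i$ now have total weight $A_i$. They therefore saturate the boundary of $U_i$, each of them crosses it once, and no other path crosses it. Consequently, a path goes from $U_i$ to $U_j$ either directly or through a single central component. Let $f_{ij}(C)$ be the weight of those which go through $C$. It has the stated properties.

By the triangle inequality, the sum of the Cayley distances along a path is at least $tL$. If the path joins $t_i$ to $t_j$ through $v$, the sum is at least $tL+2e_{ij}(g_v)=tL+\Lambda+x_{ij}(g_v)$. Summing over the paths and adding the unused capacity gives \eqref{flow}. \qed

\subsection{Balanced permutations}

\begin{definition}
{\rm (Balanced permutations).} Let $J$ be a set of at least three colors, and let $\sigma(g)$ be the maximum of $1$ and of the numbers $-x_{ij}(g)$ for distinct $i,j\in J$. We say that $g$ is $K$-balanced on $J$ if $|x_{ij}(g)|\leq K\sigma(g)$ for all such $i,j$.
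\end{definition}

Since $2c_k-M=x_{ij}-x_{ik}-x_{jk}$, a $K$-balanced permutation satisfies
\begin{equation}\label{half}
c_k=M/2+O(\sigma),\qquad k\in J .
\end{equation}

\begin{lemma}\label{lem:apriori}
If $g$ is $K$-balanced on $J$ and $n$ is large enough in terms of $K$, then $\sigma$ and the $\varphi_k$, $k\in J$, are $O(M/n^2)$.
\end{lemma}

{\bf Proof.} Take distinct $i,j,k\in J$. In \eqref{packing}, substitute $r_{ij}=(\Lambda+x_{ij})/2-h_{ij}$, and use $\kappa\leq M/n^2$, Lemma \ref{lem:fixed} and \eqref{half}. This gives
\begin{equation*}
(n-3)h_{ij}+\bigl(\tfrac n2-1\bigr)\lambda-\tfrac n2\,x_{ij}\leq M/n+O(\sigma).
\end{equation*}
If $\sigma>1$, choose $i,j$ with $x_{ij}=-\sigma$. For large $n$ we obtain $\sigma=O(M/n^2)$. This also holds if $\sigma=1$, because $M\geq n^2$. Returning to an arbitrary triple, we find $h_{ij}+\lambda=O(M/n^2)$, and Lemma \ref{lem:fixed} bounds $\varphi_k$. \qed

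\begin{theorem}\label{thm:rigidity}
{\rm (Rigidity).} Fix $q\geq3$ and $K$. For $n$ large enough, every permutation which is $K$-balanced on the set of all colors has $\sigma=O(1)$ and agrees with a reflection outside $O(1)$ points.
\end{theorem}

{\bf Proof.} Put $\delta=q-1\geq2$. Let $D_k$ be the number of points on cycles of $\gamma_k$ of length at least three, and let $D=\sum_kD_k$. Counting cycles by their lengths gives $c_k\leq M/2+\varphi_k/2-D_k/6$. Hence, by \eqref{half},
\begin{equation}\label{defect}
D=O\Bigl(\sigma+\sum_k\varphi_k\Bigr).
\end{equation}
Lemma \ref{lem:apriori} then gives $D=O(n^{\delta-2})$.

\emph{Step 1: $g$ agrees with a reflection at most points.} Let $k\leq\delta$ and $p\in X$, and put $p'=g(p)-u_k$. If $\gamma_k^2$ fixes $p+u_k$, then $g(p')=p+u_k$. If in addition $\gamma_q^2=g^2$ fixes $p'$, then
\begin{equation}\label{local}
g(p+u_k)=g(p)-u_k .
\end{equation}
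So \eqref{local} fails for at most $D_k+D_q$ points $p$.

Label each $p$ by the torus which contains $g(p)$ and by the sum of the coordinate vectors of $p$ and $g(p)$. By \eqref{local}, the label changes across only $O(D)$ lattice edges $\{p,p+u_k\}$. We now use the edge-isoperimetric inequality \cite{BL}: a set $W\subset\Z_n^\delta$ with $|W|\leq n^\delta/2$ has at least $c_\delta|W|^{1-1/\delta}\geq c_\delta|W|/n$ boundary edges, where $c_\delta>0$. It shows that the level sets which fill at most half of their torus have total size $O(nD)=O(n^{\delta-1})$.

Each torus therefore has a dominant label. These labels define a map $R$ of the form $p\mapsto s-p$ on each torus, and the set $B=\{p:g(p)\neq R(p)\}$ has size $O(n^{\delta-1})$. Since $g^2$ fixes most points, $R^2$ fixes a point in each torus. Thus $R^2$ is the identity, and $R$ is a reflection. The label changes across every edge leaving $B$, so the isoperimetric inequality also gives
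\begin{equation}\label{iso}
|B|^{1-1/\delta}=O(D).
\end{equation}

\emph{Step 2: $D=O(1+|B|/n)$.} Fix distinct colors $i,j,k$ and use the notation of Section \ref{sec:surfaces}. The permutation $\alpha$ differs from the reflection $\rho=Rg_j^{-1}$ at $|B|$ points. Hence all but at most $|B|/n$ rows $\ell$ contain a point where the two agree, and such a row lies in the same block as $\rho\ell$.

The involution $\rho$ preserves $O(1)$ rows, so it has $\Lambda/2+O(1)$ orbits on rows. Form a graph on these orbits by joining the orbits of $\ell$ and $\nu^{-1}\ell$ for each loop $\ell$ of $Q$. The number of blocks is at most the number of components of this graph plus $|B|/n$.

This graph has $\lambda$ edges and maximum degree at most four. Only $O(1)$ of its edges join a vertex to itself, since this requires $\nu\rho\ell=\ell$. A component with $v\geq2$ vertices has at most $2v\leq4(v-1)$ edges. The graph therefore has at most $\Lambda/2-\lambda/4+O(1)$ components. With \eqref{e} and \eqref{x}, we obtain
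\begin{equation}
x_{ij}\geq2h_{ij}+\lambda/2-O(1+|B|/n).
\end{equation}
This holds for all triples, so $\sigma=O(1+|B|/n)$. Since $x_{ij}\leq K\sigma$, the same bound holds for $h_{ij}$ and $\lambda$. It then holds for $\varphi_k$ by Lemma \ref{lem:fixed}, and for $D$ by \eqref{defect}.

\emph{Step 3: conclusion.} By \eqref{iso} and Step 2, $|B|^{1-1/\delta}=O(1+|B|/n)$. By Step 1, $|B|^{1/\delta}=o(n)$, so the term $|B|/n$ is absorbed by the left-hand side. Thus $|B|=O(1)$, and then $\sigma=O(1)$. \qed

\subsection{Proof of Theorem \ref{thm:network}}

\emph{Upper bound.} Take $t=1$. Assign $g_i$ to the vertices of $U_i$, and a reflection attaining $\theta(C)$ to all the vertices of $C$. An edge between $U_i$ and $U_j$ is counted in both $A_i$ and $A_j$, so
\begin{equation}\label{upper}
\frac{F_2}2\leq F_1\leq\frac L2\sum_iA_i+\sum_C\Bigl(\frac N{2n}\,a(C)-\theta(C)\Bigr).
\end{equation}

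\emph{Lower bound.} Take $t=2$, any configuration, and a central component $C$. By Lemma \ref{lem:flow}, we need a lower bound on $E_C$, and we may assume that $E_C\leq0$.

Define $\sigma$ with $J=J(C)$, and let $v_0\in C$ maximize $\sigma(g_v)$, with value $\sigma_0$. Each minimum appearing in $E_C$ is at least $-\sigma_0$. Since $E_C\leq0$ and all its coefficients are at least $\varepsilon$, these minima and $\Delta_C$ are all $O(\sigma_0)$. Moreover, $|x_{ij}(g)-x_{ij}(g')|\leq2d(g,g')$, and any two permutations in $C$ are at distance at most $\Delta_C$. Hence $g_{v_0}$ is $K$-balanced on $J(C)$, for a constant $K$ which depends only on the weighted graph.

Lemma \ref{lem:apriori} gives $\sigma_0=O(N/n^2)$, and so $E_C\geq-O(N/n^2)$. Together with \eqref{flow} and \eqref{upper}, this proves \eqref{asymptotic}.

Suppose now that $J(C)$ contains all the colors. Theorem \ref{thm:rigidity} gives $\sigma_0=O(1)$, hence $\Delta_C=O(1)$. All the $g_v$ with $v\in C$ therefore agree with one and the same reflection $R$ outside $O(1)$ points. For large $n$, there are fewer than $n$ such points.

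Fix $i\neq j$, and let $b_{ij}$ be the number of rows preserved by $Rg_j^{-1}$. A row can form a block of $g_v$ on its own only if it is one of these. There are thus at most $(\Lambda+b_{ij})/2$ blocks, and $x_{ij}(g_v)\geq-b_{ij}$.

On a preserved row, $Rg_j^{-1}$ and $Rg_i^{-1}$ act as $z\mapsto c-z$ and $z\mapsto c+1-z$ on $\Z_n$, so they have two fixed points in total. They have none on the other rows. Hence $b_{ij}=(\varphi_i(R)+\varphi_j(R))/2$, and
\begin{equation*}
E_C\geq-\sum_{i<j}f_{ij}(C)\,b_{ij}=-\frac12\sum_ia_i(C)\,\varphi_i(R)\geq-t\,\theta(C).
\end{equation*}
The bounds \eqref{flow} and \eqref{upper} now coincide. Dividing by $L=n^{q-2}(n-1)$ gives \eqref{exact}. \qed

\section{Applications and examples}\label{sec:applications}

\subsection{A single tensor}

Applying Theorem \ref{thm:network} to the network with one non-terminal vertex gives the following.

\begin{corollary}
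Consider a Haar random state of $q\geq3$ parties with dimensions $\chi^{a_i}$. Put $a=\sum_ia_i$ and assume that $\max_ia_i<a/2$. For all large $n$,
\begin{equation}
s_n=\frac{(n^{q-1}-1)\,a}{2n^{q-2}(n-1)}\quad(n\text{ odd}),\qquad
s_n=\frac{n^{q-1}a-2^{q-1}\max_ia_i}{2n^{q-2}(n-1)}\quad(n\text{ even}).
\end{equation}
\end{corollary}

For three parties and $n=2,3$, Theorem \ref{thm:haar} returns the minimal tripartition $a_2+a_3$. With equal dimensions, its value is strictly smaller for every $n\geq4$. The third entry of \eqref{odd} is needed: for $n=5$ and $(a_1,a_2,a_3)=(2,2,1)$, the three entries are $60$, $60$ and $59$.

The tripartite black hole curve of \cite{ILN} corresponds to the exponents $(r,r,b)$ with $2r+b$ fixed. Theorem \ref{thm:haar} determines it at leading order for every $n$. For odd $n\geq5$, the second entry of \eqref{odd} is minimal on the whole interval
\begin{equation}
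\frac4{n+1}\leq\frac br\leq\frac{2(n-1)}{n+1}.
\end{equation}
The maximum of the curve is then a plateau, of height $\frac{n+1}{2n}(2r+b)$.

\subsection{The multiway cut formula}

\begin{corollary}
In a network with unique minimal cuts, $s_n$ equals the minimal multiway cut for every $n$ if the $U_i$ cover all the vertices. Otherwise it is strictly smaller for all large $n$.
\end{corollary}

{\bf Proof.} The weight of a partition $(W_1,\dots,W_q)$ with $t_i\in W_i$ is half the sum of the weights of the cuts $W_i$. It is thus at least $\frac12\sum_iA_i$, with equality only if $W_i=U_i$ for all $i$. If there is no central component, \eqref{flow} and \eqref{upper} give $s_n=\frac12\sum_iA_i$ for every $n$. If there is one, the minimal multiway cut strictly exceeds $\frac12\sum_iA_i$, which is the limit of $s_n$ by \eqref{asymptotic}. \qed

\section*{Conclusion}

We have determined the typical R\'enyi multi-entropy of a Haar random tripartite state for every integer $n\geq2$, up to a term bounded in probability. In networks with unique minimal cuts and at large $n$, the multi-entropy is governed by the minimal cuts of the individual parties and by the region which lies outside all of them. Under the hypothesis of \eqref{exact}, a point reflection of the replica torus is exactly optimal in that region.

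Some cases remain open. The threshold $n_0$ in Theorem \ref{thm:network} is not explicit, and we do not treat general networks at small $n$ or with degenerate minimal cuts. For $q\geq4$, when a central component is not adjacent to every $U_i$, we only prove \eqref{asymptotic}. Finally, our formulas concern integer $n$ and depend on its parity, so they do not by themselves define a limit $n\to1$.

\end{document}
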